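\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathbb S^{d-1}}

\title{On the optimal Courant bound in Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Helffer and M.~Persson Sundqvist (2016) found the Courant sharp
eigenvalues of the Dirichlet and Neumann Laplacians in the ball of
$\mathbb R^d$. We prove, for $d\geq3$ and for every Robin parameter, that an
eigenfunction associated with $\lambda_n>\lambda_2$ has at most $4n/(d+2)$
nodal domains. The constant is optimal in each dimension and for each
parameter. For the disc we find all Courant sharp Robin eigenvalues.

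We also obtain a bound of the same order in $d$ for arbitrary radial
potentials in balls and shells. In high dimension it identifies all their
Courant sharp eigenvalues. No assumption is made on multiplicities.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the eigenvalues $\lambda_1<\lambda_2\leq\cdots$ of $-\Delta$ in the
unit ball of $\mathbb R^d$, $d\geq2$, with the boundary condition
\[
\partial_ru+hu=0,\qquad h\in\mathbb R\cup\{\infty\}.
\]
The values $h=0$ and $h=\infty$ give the Neumann and Dirichlet problems. Let
$\mu(u)$ be the number of nodal domains of $u$, that is, of connected
components of $\{u\neq0\}$. By Courant's theorem, $\mu(u)\leq n$ for every
eigenfunction associated with $\lambda_n$. One calls $\lambda_n$ Courant sharp
if equality occurs.

For $h\in\{0,\infty\}$, Helffer and Persson Sundqvist~\cite{HPS} proved that
the Courant sharp eigenvalues are $\lambda_1$ and $\lambda_2$, together with
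$\lambda_4$ if $d=2$. The Dirichlet disc had been treated in~\cite{HHOT}. We
improve this in the following way.

\begin{thm}\label{thm:dD}
Let $d\geq3$ and $h\in\mathbb R\cup\{\infty\}$. If $\lambda_n>\lambda_2$, then
every eigenfunction $u$ associated with $\lambda_n$ satisfies
\begin{equation}\label{eq:main}
\mu(u)\leq\frac{4}{d+2}\,n .
\end{equation}
Equality is attained for $n=d+2$. In particular, only $\lambda_1$ and
$\lambda_2$ are Courant sharp.
\end{thm}

\begin{thm}\label{thm:2D}
Let $d=2$. For $\ell\geq3$, let $k_\ell$ be the unique zero of
$J_0J_\ell'-J_0'J_\ell$ between the first two positive zeros of $J_0$, and put
$h_\ell=k_\ell J_1(k_\ell)/J_0(k_\ell)$. For every
$h\in\mathbb R\cup\{\infty\}$, the Courant sharp eigenvalues are
\[
\lambda_1,\quad\lambda_2,\quad\lambda_4,\quad\text{and}\quad\lambda_{2\ell}
\ \text{ for those $\ell\geq3$ with $h\leq h_\ell$.}
\]
One has $0>h_3>h_4>\cdots$ and $h_\ell=-\ell+\mathcal O(1/\ell)$.
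\end{thm}

Numerically, $h_3\approx-1.09$. The factor $1/d$ in~\eqref{eq:main} turns out
to be a consequence of the symmetry alone.

\begin{thm}\label{thm:V}
Consider $-\Delta+V(|x|)$ in a ball or a spherical shell centred at the origin
of $\mathbb R^d$, $d\geq3$, with $V$ continuous up to the boundary. On each
boundary sphere, impose the Dirichlet condition or a Robin condition with a
constant real parameter. Let $u$ be an eigenfunction associated with
$\lambda_n$, and let $a$ be the number of eigenvalues below $\lambda_n$ that
have a radial eigenfunction. Then
\begin{equation}\label{eq:V}
\mu(u)\leq 1+a+\frac{7000}{d}\,(n-1-a).
\end{equation}
Let $\lambda_*$ be the lowest eigenvalue with a non-radial eigenfunction. If
$d>7000$, the Courant sharp eigenvalues are exactly $\lambda_2$ and the
eigenvalues $\lambda\leq\lambda_*$ that have a radial eigenfunction.
\end{thm}

The constant $7000$ is not optimized. By the equality case of
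Theorem~\ref{thm:dD}, it cannot be replaced by a number smaller than $2$.

Pleijel's asymptotic bound on $\mu(u)/n$ (see~\cite{Pl,BeMe}) was extended to
the Robin problem by L\'ena~\cite{Le} for $h\geq0$, and by Hassannezhad and
Sher~\cite{HS} without a sign condition. The paper~\cite{HS} also shows that
the ball has the same Pleijel constant as for $h=\infty$, provided that $h$
avoids a countable set. Gittins and L\'ena~\cite{GL} gave upper bounds for
Courant sharp Robin eigenvalues, and noted in their Section~8.2 that those of
the disc were not known. For the square we refer to Gittins and
Helffer~\cite{GH}. To our knowledge, \eqref{eq:main} is new also for the
Dirichlet and Neumann problems.

The proof in~\cite{HPS} uses that every eigenfunction is the product of a
radial function and a spherical harmonic. This is false for some values of
$h$, and most of our work concerns the eigenfunctions that are not products.
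They can matter: Proposition~\ref{prop:example} gives a radial problem in the
plane with a Courant sharp eigenvalue that is detected by no product.

In Section~\ref{sec:spectrum} we order the Robin eigenvalues and show that at
most two degrees of spherical harmonics occur in an eigenspace. In
Section~\ref{sec:Courant} we first prove~\eqref{eq:main} on the sphere. We then
introduce our main tool, a trace inequality that adds up the Faber--Krahn
inequalities of all the spheres $|x|=r$, and we prove Theorems~\ref{thm:dD}
and~\ref{thm:2D}. Section~\ref{sec:V} is devoted to potentials.

\begin{remark}
We expect the last statement of Theorem~\ref{thm:V} to hold for all $d\geq3$.
We have not been able to prove it for general $V$ when $3\leq d\leq7000$.
\end{remark}

\section{Spectrum of the Robin Laplacian in the unit ball}\label{sec:spectrum}

Throughout, $m=d-1$ and $\alpha=(d-2)/2$, and $\Sp$ carries its normalized
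measure. The eigenvalues of $-\Delta_{\Sp}$ are $\sigma_\ell=\ell(\ell+d-2)$.
The number of those below $\sigma_\ell$, with multiplicity, is $N_0=0$ and
\[
N_\ell=\frac{2\ell+m-2}{m!}\prod_{j=0}^{m-2}(\ell+j),\qquad \ell\geq1 .
\]
We write $n(\lambda)$ for the smallest label of an eigenvalue $\lambda$, and
$j_{\nu,i}$ for the $i$th positive zero of $J_\nu$.

For real $\nu\geq0$, let $E_1(\nu)<E_2(\nu)<\cdots$ be the eigenvalues of
\[
-y''-\frac{y'}{r}+\frac{\nu^2}{r^2}y=Ey,\qquad y'(1)=cy(1),\qquad c=\alpha-h,
\]
with $y$ bounded at $0$ (and $y(1)=0$ if $h=\infty$). They are strictly
increasing in $\nu$ and in $h$, and continuous in
$h\in\mathbb R\cup\{\infty\}$. The eigenvalues of the ball are
$\lambda_{\ell,i}=E_i(\ell+\alpha)$, with eigenfunctions
$r^{-\alpha}y(r)\psi(\omega)$, where $\psi$ is a spherical harmonic of degree
$\ell$ and $y$ has $i-1$ zeros in $(0,1)$. If $i\geq2$, then $E_i(\nu)=k^2$
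with $k>j_{\nu,1}$, and $y=J_\nu(kr)$. We shall use the relations
\begin{equation}\label{eq:rec}
kJ_\nu'(k)=\nu J_\nu(k)-kJ_{\nu+1}(k)=kJ_{\nu-1}(k)-\nu J_\nu(k).
\end{equation}

\begin{lemma}\label{lem:order}
For all $h$, $\nu\geq0$ and $i\geq1$, one has $E_i(\nu+2)<E_{i+1}(\nu)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, $j_{\nu+1,i}^2$ equals $E_{i+1}(\nu)$ when $c=\nu$, and
$E_i(\nu+2)$ when $c=-\nu-2$. By monotonicity in $h$, the inequality holds for
$c=\nu$. By continuity it remains to exclude equality.

Suppose that both sides equal $k^2$. Then $k>j_{\nu,1}>\nu+1$; the last
inequality follows from~\eqref{eq:rec}, since $J_{\nu+1}$ and $J_{\nu+1}'$ are
positive on $(0,\nu+1]$. For $h=\infty$ we would get $J_\nu(k)=J_{\nu+2}(k)=0$,
hence $J_{\nu+1}(k)=0$, which is impossible. For finite $h$, put $p=\nu-c$ and
$p'=\nu+2+c$. At the point $k$,
\[
pJ_\nu=kJ_{\nu+1}=p'J_{\nu+2},\qquad k(J_\nu+J_{\nu+2})=(p+p')J_{\nu+1}.
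\]
If $J_{\nu+1}(k)=0$, then $p=p'=0$, whereas $p+p'=2\nu+2$. Otherwise
$k^2=pp'\leq(\nu+1)^2$. Both cases are impossible.
\end{proof}

In particular, the first three distinct eigenvalues are $\lambda_{0,1}$,
$\lambda_{1,1}$ and $\lambda_{2,1}$, with smallest labels $1$, $2$ and $d+2$.

As in~\cite{HPS}, multiplicities are controlled by a theorem of
Siegel~\cite{Sie} (see~\cite[p.~217]{Sh}): if $\nu\geq0$ is rational and $k>0$
is algebraic, then $J_\nu(k)\neq0$ and $J_\nu'(k)/J_\nu(k)$ is transcendental.

\begin{lemma}\label{lem:two}
Each eigenspace contains spherical harmonics of at most two degrees.
\end{lemma}

\begin{proof}
For $h=\infty$ there is only one degree, by~\cite[\S15.28]{Wa}. Let $h$ be
finite, and suppose that three degrees occur, corresponding to the orders
$\nu_1<\nu_2<\nu_3$. The eigenvalue is then $k^2>0$. By~\eqref{eq:rec}, the
vectors $v_\nu=(kJ_\nu'(k),J_\nu(k))^{\mathsf T}$ satisfy
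\[
kv_{\nu+1}=M_\nu(k^2)v_\nu,\qquad
M_\nu(z)=\begin{pmatrix}\nu+1&z-\nu(\nu+1)\\-1&\nu\end{pmatrix}.
\]
For $j=1,2$, define a polynomial with rational coefficients, of degree at most
two in $x$, by
\[
P_j(z,x)=(1,-x)\,M_{\nu_{j+1}-1}(z)\cdots M_{\nu_j}(z)\,(x,1)^{\mathsf T}.
\]
The boundary conditions give $P_1(k^2,c)=P_2(k^2,c)=0$. Since
$M_\nu(0)=(\nu+1,-1)^{\mathsf T}(1,-\nu)$, the polynomial $P_j(0,x)$ is a
non-zero multiple of $(x-\nu_j)(x+\nu_{j+1})$. These two quadratics have no
common root. So the resultant of $P_1$ and $P_2$ in $x$ is a non-zero
polynomial in $z$, and $k$ is algebraic.

By Siegel's theorem $c$ is transcendental, so $P_1(k^2,\cdot)$ vanishes
identically. This means that the product of the matrices $M_\nu(k^2)/k$,
$\nu_1\leq\nu<\nu_2$, is scalar. Its determinant is one, so it is $\pm1$. The
Bessel functions $Y_\nu$ also satisfy~\eqref{eq:rec}. Hence
$J_\nu(k)^2+Y_\nu(k)^2$ takes the same value at $\nu_1$ and $\nu_2$. But this
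quantity is strictly increasing in $\nu\geq0$, by Nicholson's
formula~\cite[\S13.73]{Wa}.
\end{proof}

We end this section with a change of variables. It applies for $d\geq3$ to all
the operators of Theorem~\ref{thm:V}. Fix an eigenvalue $\lambda$, let
$t=\log r$ range over the interval $I$, and put $f=r^\alpha u$. The quadratic
form of $-\Delta+V-\lambda$ becomes the form $q$ of
\[
-\Delta_{\Sp}-B\quad\text{in } L^2(I\times\Sp),\qquad
B=\frac{d^2}{dt^2}+W,\quad W=e^{2t}(\lambda-V)-\alpha^2 ,
\]
with Dirichlet or Robin conditions at the finite ends of $I$. Above
$-\alpha^2$, the spectrum of $B$ consists of simple eigenvalues
$\beta_1>\beta_2>\cdots$. Write $\beta_i=\sigma_{\ell_i}$ with a real number
$\ell_i>-\alpha$, and put $L_i=\lceil\ell_i\rceil$. Counting the negative
directions of $q$ gives
\begin{equation}\label{eq:label}
n(\lambda)=1+\sum_{L_i\geq1}N_{L_i}.
\end{equation}
For the ball with $V=0$, $\ell_i$ is determined by
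$E_i(\ell_i+\alpha)=\lambda$, and Lemma~\ref{lem:order} yields
\begin{equation}\label{eq:gap}
\ell_i>\ell_{i+1}+2,\qquad L_i\geq L_{i+1}+2 .
\end{equation}
As in the proof of Courant's theorem, the restrictions $f_j$ of an
eigenfunction to its nodal domains belong to the form domain, and $q(f_j)=0$.

\section{Courant sharpness}\label{sec:Courant}

We put $\kappa=4/(d+2)$ and $c_m=m(m-2)/4$. In Subsections~\ref{sec:sphere},
\ref{sec:trace} and~\ref{sec:dD} we assume that $d\geq3$.

\subsection{The bound on the sphere}\label{sec:sphere}

Let $\Lambda(v)$ be the Dirichlet ground state energy of a spherical cap of
measure $v$, with $\Lambda(1)=0$. The Faber--Krahn inequality on the sphere
(see~\cite{FH}) says that $\int|\nabla w|^2\geq\Lambda(v)\int w^2$ if
$w\in H^1(\Sp)$ vanishes outside a set of measure $v$. For real $\ell\geq0$,
define the increasing function $K_\ell$ by $\Lambda(1/K_\ell)=\sigma_\ell$. Then
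$K_0=1$, $K_1=2$, and a harmonic of degree $\ell$ has at most $K_\ell$ nodal
domains. We compare $K_\ell$ with
\[
X_\ell=(\sigma_\ell+c_m)^{m/2}
=\Bigl[\Bigl(\ell+\frac m2-1\Bigr)\Bigl(\ell+\frac m2\Bigr)\Bigr]^{m/2},
\]
which we extend by zero to $\ell<1-m/2$. We have
$\partial_\ell\log X_\ell=\frac m{m+2\ell-2}+\frac m{m+2\ell}$. On the other
hand, $\partial_\ell\log N_\ell\geq\frac{2m}{m+2\ell-2}$ by the inequality
between the harmonic and arithmetic means. Using also
$x/(m+x)^2\leq1/(4m)$, we get for $\ell\geq1$
\begin{equation}\label{eq:mono}
\frac{X_\ell}{N_\ell}\ \text{ is decreasing in }\ell,\qquad
0\leq\partial_m\log\frac{X_{\ell+1}}{X_\ell}\leq\frac1{2m}.
\end{equation}

\begin{lemma}\label{lem:caps}
\textup{(a)} The quotient $K_\ell/X_\ell$ is non-increasing in $\ell$.

\textup{(b)} If $m=2$, then
$K_\ell\leq1+4\sigma_\ell/j_{0,1}^2\leq1+0.6917\,X_\ell$.

\textup{(c)} For integer $\ell$, $K_\ell$ is non-decreasing in $m$.
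\end{lemma}

\begin{proof}
Stereographic projection identifies the cap of radius $2\arctan\tau$ with the
unit ball of $\mathbb R^m$, with the metric $\phi^2|dy|^2$,
$\phi=2\tau/(1+\tau^2|y|^2)$. By conformal covariance, $\Lambda+c_m$ is the
minimum of $\int|\nabla f|^2\,dy/\int\phi^2f^2\,dy$ over $H^1_0$, while $v$ is
proportional to $\int\phi^m\,dy$. Now $\tau\partial_\tau\log\phi=\cos\vartheta$,
where $\vartheta$ is the distance to the centre of the cap. Hence
\[
\tau\partial_\tau\log\bigl(v(\Lambda+c_m)^{m/2}\bigr)
=m\bigl(\langle\cos\vartheta\rangle-\langle\cos\vartheta\rangle_*\bigr).
\]
Here the first mean is uniform on the cap, and the second one is weighted by
the square of the ground state. The ground state decreases with $\vartheta$, so
the difference is non-positive. This proves~(a).

For $m=2$ we have $1/v=1+\tau^{-2}$, and $\phi\leq2\tau$ gives
$\Lambda\geq j_{0,1}^2/(4\tau^2)$. This is~(b).

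For~(c) we use an observation from~\cite{FH}. The cap is a nodal domain of a
zonal harmonic. Viewed as a polynomial in one more variable, this harmonic has
a nodal domain of the same measure on the next sphere, to which we apply the
Faber--Krahn inequality.
\end{proof}

For $m=3$ one has
$1/K_\ell=\frac1{\ell+1}-\frac1{2\pi}\sin\frac{2\pi}{\ell+1}$. For all $m$, the
caps defining $K_2$ and $K_3$ are $\{\omega_1>1/\sqrt d\}$ and
$\{\omega_1>\sqrt{3/(d+2)}\}$. Their measures are integrals of polynomials when
$m$ is even. As $m\to\infty$, $1/K_3$ tends to the standard Gaussian measure of
$(\sqrt3,\infty)$. Together with~(c), this gives the following upper bounds.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & m=3 & m=4 & m\leq6 & m\leq8 & \text{all }m\\ \hline
K_2 & 5.12 & 5.35 & 5.62 & & \\
K_3 & 11.01 & 12.64 & 14.93 & 16.47 & 24.03\\
K_4 & 20.57 & & & & \\
K_5 & 34.69 & & & &
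\end{array}
\end{equation}

\begin{prop}\label{prop:sphere}
A spherical harmonic $\psi$ of degree $\ell\geq2$ satisfies
$\mu(\psi)\leq\kappa(N_\ell+1)$.
\end{prop}

\begin{proof}
Leydold's antipodal argument gives $\mu(\psi)\leq2\binom{\ell+d-3}{d-1}+2$,
see~\cite[\S3.1]{HPS}. For $\ell=2$ and $\ell=3$ this bound is $4$ and $2d+2$,
which is exactly $\kappa(N_\ell+1)$. Let now $\ell\geq4$.

If $m=2$, then $N_\ell=\ell^2$. Leydold~\cite{Ley} proved that
$\mu(\psi)\leq12$ for $\ell=4$ and $\mu(\psi)\leq18$ for $\ell=5$. The largest
zero of the Legendre polynomial of degree six is $0.9324\ldots$, so $K_6<30$
and $\mu(\psi)\leq29$ for $\ell=6$. For $\ell\geq7$,
Lemma~\ref{lem:caps}(b) gives $K_\ell\leq\frac45(\ell^2+1)$.

For $m\geq3$ we use that $K_\ell/N_\ell$ is decreasing, by
Lemma~\ref{lem:caps}(a) and~\eqref{eq:mono}. If $m=3$, it is enough to note
that $K_4<\frac23\cdot31=\kappa(N_4+1)$ and $K_5<\frac23\cdot55=\kappa N_5$. If
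$m\geq4$, we get $K_4\leq\kappa N_4$ from Lemma~\ref{lem:caps}(a) and
\begin{equation}\label{eq:tau}
K_3\leq\tau_m:=\kappa N_4\frac{X_3}{X_4}
=\frac{2(m+1)(m+2)(m+6)}{3(m+3)}\Bigl(\frac{m+4}{m+8}\Bigr)^{m/2}.
\end{equation}
To check~\eqref{eq:tau}, observe that $\tau_m$ is increasing
by~\eqref{eq:mono}, and compare $\tau_4>12.69$, $\tau_5>15.3$, $\tau_7>21$ and
$\tau_8>24.1$ with~\eqref{eq:table}.
\end{proof}

\subsection{A trace inequality}\label{sec:trace}

The next lemma is in the spirit of the Birman--Schwinger principle. Here $B$ is
the operator of Section~\ref{sec:spectrum}, or a finite direct sum of such
operators on disjoint subintervals, and $q$ is the form of $-\Delta_{\Sp}-B$.
Given $C>0$ and $C'\geq0$, let
\[
\Psi(\beta)=\bigl(C(\beta+c_m)_+^{m/2}-C'\bigr)_+ .
\]
Since $c_m<\alpha^2$, the operator $\Psi(B)$ has finite rank.

\begin{lemma}\label{lem:trace}
Assume that $A\geq0$ and that $K_\ell\leq A+\Psi(\sigma_\ell)$ for all real
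$\ell\geq0$. Let $f_1,\dots,f_p$ be non-zero continuous functions in the form
domain, with $q(f_j)\leq0$ and $f_jf_k=0$ for $j\neq k$. Let $v_j(t)$ be the
measure of $\{\omega:f_j(t,\omega)\neq0\}$. Then
\[
p\leq A\sum_{j=1}^p\sup v_j+\tr\Psi(B).
\]
\end{lemma}

\begin{proof}
Put $T=\Psi(B)$ and $\gamma_j=1-A\sup v_j$. Since $\sum_j v_j\leq1$, it
suffices to prove that $\tr(v_jT)\geq\gamma_j$ for each $j$. We drop the index,
and we may assume that $\gamma>0$.

The function $\Phi(x)=((x+C')/C)^{2/m}-c_m$ is operator monotone on
$[0,\infty)$, by the L\"owner--Heinz theorem. Also $B\leq\Phi(T)$. Where $v>0$,
the assumption gives $\Psi(\Lambda(v))\geq1/v-A\geq\gamma/v$, and so
$\Lambda(v)\geq\Phi(\gamma/v)$. Let $F(t)=\|f(t,\cdot)\|_{L^2(\Sp)}$. We have
$|F'|\leq\|\partial_tf\|_{L^2(\Sp)}$. Hence $q(f)\leq0$ and the Faber--Krahn
inequality imply
\begin{equation}\label{eq:F}
\int_{\{v>0\}}\Phi(\gamma/v)F^2\,dt\leq\langle F,BF\rangle
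\leq\langle F,\Phi(T)F\rangle .
\end{equation}
Suppose that $\tr(vT)<\gamma$. For small $\varepsilon>0$, the non-negative
operator $(v+\varepsilon)^{1/2}T(v+\varepsilon)^{1/2}$ then has trace, and
hence norm, at most $\gamma$. Thus $T\leq\gamma/(v+\varepsilon)$ and
$\Phi(T)\leq\Phi(\gamma/(v+\varepsilon))$. This contradicts~\eqref{eq:F},
because $\Phi$ is strictly increasing.
\end{proof}

\subsection{Eigenfunctions with two degrees}\label{sec:mixed}

Let $d\geq2$, and let $u$ be a Robin eigenfunction of the ball that is not a
product. By Lemma~\ref{lem:two}, its eigenvalue is
$k^2=\lambda_{\ell,i}=\lambda_{\ell',i'}$ with $\ell>\ell'$ and $i<i'$, and
\begin{equation}\label{eq:mixed}
r^\alpha u=g(t)\psi(\omega)+\tilde g(t)\tilde\psi(\omega),\qquad
g=J_{\ell+\alpha}(ke^t),\quad\tilde g=J_{\ell'+\alpha}(ke^t).
\end{equation}
Here $\psi$ and $\tilde\psi$ are non-zero harmonics of degrees $\ell$ and
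$\ell'$. Lemma~\ref{lem:order} shows that $\ell\geq\ell'+3$. We put
$\delta=\sigma_\ell-\sigma_{\ell'}$ and $s=\tilde g/g$. On a nodal interval of
$g$, we call the nodal intervals of $s$ its \emph{lobes}. The sign argument
in~(c) below is related to Stern's checkerboard argument, see~\cite{BeHe}.

\begin{lemma}\label{lem:mixed}
\textup{(a)} In each nodal interval $J$ of $g$, the function $s$ has
$z_J\geq1$ zeros. It has one critical point between any two consecutive zeros,
and no other critical point.

\textup{(b)} Almost every ray from the origin meets at most $i'$ nodal domains
of $u$.

\textup{(c)} Each nodal domain of $u$ contains a point where $u\,g\psi>0$, and
meets a sphere $\{t=t_0\}$, $t_0<0$, with $\tilde g(t_0)=0$. Each such sphere
meets at most $\mu(\psi)$ nodal domains.
\end{lemma}

\begin{proof}
(a) We have $(g^2s')'=-\delta g^2s$. So the Wronskian
$g^2s'=g\tilde g'-\tilde gg'$ is strictly decreasing where $s>0$. At an end of
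$J$, either $g$ vanishes or the Wronskian tends to zero. Hence its limit at the
left end is $\leq0$ if $s>0$ near that end, and its limit at the right end is
$\geq0$ if $s>0$ near that end. These facts, applied to $s$ and $-s$, give~(a).

(b) Let $\psi(\omega)\tilde\psi(\omega)\neq0$. By~(a), $s$ takes the value
$-\psi(\omega)/\tilde\psi(\omega)$ at most $z_J$ times in $J$. At a zero of
$g$, $u$ vanishes only if $\tilde g$ does. So $u$ has at most $i'-1$ zeros on
the ray.

(c) Let $u>0$ on the nodal domain $D$, and choose $(t,\omega)\in D$ with
$g(t)\neq0$. Put $w=g(t)\psi+\tilde g(t)\tilde\psi$, and let $\Gamma$ be the
component of $\{w>0\}$ that contains $\omega$. Suppose that $g(t)\psi\leq0$ on
$\Gamma$. Then $\tilde g(t)\tilde\psi$ is a positive solution on $\Gamma$ at
the energy $\sigma_{\ell'}$, and therefore
\[
0\leq\int_\Gamma\bigl(|\nabla w|^2-\sigma_{\ell'}w^2\bigr)
=\delta\int_\Gamma g(t)\psi w<0,
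\]
which is absurd. So there is $\omega'\in\Gamma$ with $g(t)\psi(\omega')>0$.
By~(a), we can move $t$ so that $s(t)$ goes monotonically to $0$. The quantity
$\psi(\omega')+s\tilde\psi(\omega')$ is affine in $s$ and has the same sign at
both ends of this path. So we remain in $D$ and reach a zero of $\tilde g$. On
the corresponding sphere, $u$ is a multiple of $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dD}}\label{sec:dD}

The eigenvalue $\lambda_{2,1}$ has the label $d+2$, and the harmonic
$\omega_1\omega_2$ gives an eigenfunction with four nodal domains. This is the
case of equality. It remains to prove that $\mu(u)\leq\kappa n(\lambda)$ for
$\lambda>\lambda_2$.

\emph{Case 1, $u$ is a product.}
Let $\lambda=\lambda_{\ell,i}$, so that $\mu(u)=i\mu(\psi)$.
By~\eqref{eq:label} and~\eqref{eq:gap},
\[
n(\lambda)\geq1+N_\ell+(i-1)N_{\ell+3}.
\]
If $\ell\geq2$, Proposition~\ref{prop:sphere} gives
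$i\mu(\psi)\leq\kappa n(\lambda)$. If $\ell\leq1$, then $i\geq2$, and
$\mu(u)\leq4(i-1)\leq\kappa(i-1)N_3$.

In the remaining cases $u$ has the form~\eqref{eq:mixed}.

\emph{Case 2, $i'\leq3$.}
If $i'=i+1$, Lemma~\ref{lem:mixed}(c) gives $\mu(u)\leq i\mu(\psi)$, and we
conclude as in Case~1.

Otherwise $(i,i')=(1,3)$. Then $g>0$. The function $s$ decreases from $+\infty$
to a negative minimum at some $t_*$, and then increases through its second zero
$t_2$. Let $D$ be a nodal domain, say with $u>0$, that does not meet
$\{t=t_2\}$. By Lemma~\ref{lem:mixed}(c), it contains a point $(t,\omega)$ with
$\psi(\omega)>0$. If $t\geq t_*$, or if $t<t_*$ and $\tilde\psi(\omega)\leq0$,
we can move along the ray to $t_2$ without leaving $D$. Hence $t<t_*$ and
$\tilde\psi(\omega)>0$, and $D$ contains $(-\infty,t]\times\{\omega\}$. Since
$s\to+\infty$ at $-\infty$, $D$ is determined by the nodal domain of
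$\tilde\psi$ that contains $\omega$. Thus
\[
\mu(u)\leq\mu(\psi)+\mu(\tilde\psi)
\leq\kappa(N_\ell+1)+\kappa N_{\ell'+3}\leq\kappa n(\lambda).
\]

From now on $i'\geq4$. Since $\ell_{i'}=\ell'$, \eqref{eq:gap} gives
\begin{equation}\label{eq:rows}
L_{i'-j}\geq\ell'+2j+1\quad(1\leq j<i'),\qquad\text{and so}\quad L_1\geq7 .
\end{equation}
Let $A$ and $C$ be such that $K_x\leq A+CX_x$ for all real $x\geq0$. We apply
Lemma~\ref{lem:trace}, with $C'=0$, to the nodal pieces of $u$.
Lemma~\ref{lem:mixed}(b) shows that $\sum\sup v_j\leq i'$, so that
$\mu(u)\leq Ai'+C\sum_jX_{L_j}$. Define
\[
e_L=A+CX_L-\kappa N_L\quad(L\geq0),\qquad e_L=CX_L\quad(L<0).
\]
By~\eqref{eq:label}, it is enough to show that
\begin{equation}\label{eq:goal}
\sum_je_{L_j}\leq\kappa .
\end{equation}
We recall that the $L_j$ differ by at least two. By~\eqref{eq:mono}, once $e_L$
is negative it is decreasing in $L$.

\emph{Case 3, $i'\geq4$ and $m\geq6$.}
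Define $C$ by $CX_4=\kappa N_4$, and let $A=CX_3=\tau_m$. These constants are
admissible by~\eqref{eq:tau} and Lemma~\ref{lem:caps}(a). Put $\rho=X_3/X_4$.
Then $\rho\leq(5/7)^3<0.365$, and $X_{L-1}\leq\rho X_L$ for $L\leq4$. Also
$e_L\leq A$ for $L\geq4$. At most four of the $L_j$ lie in $[0,6]$, so
\[
\sum_{L_j\leq6}e_{L_j}\leq4A+\frac{A}{1-\rho^2}<5.2A .
\]
The logarithmic derivative in $m$ of
$N_7/N_4=(m+3)(m+4)(m+5)(m+12)/(120(m+6))$ is at least $3/(2m)$.
By~\eqref{eq:mono}, both $X_7/X_4$ and $N_7X_4/(N_4X_7)$ increase with $m$.
Hence $N_7/N_4-X_7/X_4$ is at least its value at $m=6$, which exceeds $2.53$.
It follows that $e_7\leq A-2.53A/\rho<-5.9A$. Since $L_1\geq7$, this
proves~\eqref{eq:goal}.

\emph{Case 4, $i'\geq4$ and $3\leq m\leq5$.}
Let $\bar K_0=1$ and $\bar K_1=2$, and let $\bar K_2,\dots,\bar K_r$ be the
bounds in~\eqref{eq:table}. Here $r=5$ for $m=3$, and $r=3$ for $m=4,5$. Take
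$C=\bar K_r/X_r$, so that $K_x\leq CX_x$ for $x\geq r$. For $x\in[j,j+1]$ with
$j<r$, Lemma~\ref{lem:caps}(a) gives
$K_x-CX_x\leq\bar K_{j+1}(1-CX_j/\bar K_j)$. This leads to the following
admissible values of $A$, and upper bounds for $e_L$.
\[
\begin{array}{c|c|rrrrrrrr}
m & A & e_0&e_1&e_2&e_3&e_4&e_5&e_6&e_7\\ \hline
3&2.11&2.3&2.7&3.0&3.0&2.1&0.2&-3.3&-8.6\\
4&2.31&2.5&2.9&3.5&3.6&2.2&-1.9&-10.5&-25.8\\
5&2.51&2.7&3.2&3.9&4.0&1.5&-7.1&-27.5&-67.4
\end{array}
\]
The terms with $L<0$ vanish, except that $e_{-1}<0.01$ for $m=5$. Each of the
pairs $\{0,1\}$, $\{2,3\}$, $\{4,5\}$ contains at most one $L_j$, and
$L_1\geq7$. So the sum in~\eqref{eq:goal} is negative.

\emph{Case 5, $i'\geq4$ and $m=2$.}
By Lemma~\ref{lem:caps}(b), we may take
$e_L=1+0.6917\,L(L+1)-0.8L^2$ for $L\geq0$, and $e_L=0$ for $L<0$. The maxima
of $e_L$ over the pairs $\{0,1\},\dots,\{6,7\}$ are less than $1.59$, $2.11$,
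$2.04$ and $1.26$. Moreover $e_8<0$ and $e_{12}<-6.29$. Hence~\eqref{eq:goal}
holds if $L_1\geq12$.

Assume that $L_1\leq11$, and put $p=i'-1\geq3$. By~\eqref{eq:rows},
$\ell'+2p\leq10$. The outermost interior sphere on which $\tilde g$ vanishes
has radius $j_{\ell'+1/2,p}/k$. By Lemma~\ref{lem:mixed}(c), all nodal domains
but at most $\mu(\psi)$ lie inside it. The Faber--Krahn inequality in
$\mathbb R^3$ shows that each of these has at least the volume of a ball of
radius $\pi/k$. Therefore
\[
\mu(u)\leq\kappa(N_{L_1}+1)+(j_{\ell'+1/2,p}/\pi)^3 .
\]
By~\eqref{eq:label} and~\eqref{eq:rows}, it suffices to check that the last
term is at most $\kappa S$, where
$S=\ell'^2+\sum_{j=1}^{p-1}(\ell'+2j+1)^2$. There are nine cases; the zeros and
their cubes are rounded upwards.
\[
\begin{array}{c|ccccc|ccc|c}
p&3&3&3&3&3&4&4&4&5\\
\ell'&0&1&2&3&4&0&1&2&0\\ \hline
j_{\ell'+1/2,p}&3\pi&10.91&12.33&13.70&15.04&4\pi&14.07&15.52&5\pi\\
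(j_{\ell'+1/2,p}/\pi)^3&27&42&61&83&110&64&90&121&125\\
\kappa S&27.2&42.4&62.4&87.2&116.8&66.4&93.6&127.2&131.2
\end{array}
\]
This completes the proof of Theorem~\ref{thm:dD}.\qed

\subsection{Proof of Theorem~\ref{thm:2D}}

Let $d=2$. We first count the nodal domains of~\eqref{eq:mixed}.

\begin{lemma}\label{lem:disc}
If $u$ has the form~\eqref{eq:mixed}, then
$\mu(u)\leq2\ell i+(i'-1-i)\max(2\ell',1)$.
\end{lemma}

\begin{proof}
Fix a nodal interval $J$ of $g$, and put $z=z_J$. Since $\sum z_J\leq i'-1$,
it is enough to show that $\{u\neq0\}$ has at most
$2\ell+(z-1)\max(2\ell',1)$ components in $J\times\mathbb S^1$.

Number the lobes of $s$ from $0$ to $z$, and let $S_j\in(0,\infty]$ be the
supremum of $|s|$ on the lobe $j$, which we call its height. We use the
Sonin--P\'olya argument (see~\cite[\S7.31]{Sz}). The function
$\mathcal E=s^2+s'^2/\delta$ satisfies
$\mathcal E'=-4g's'^2/(\delta g)$. Since $g''=(\ell^2-k^2e^{2t})g$, the
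function $|g|$ first increases on $J$, and then possibly decreases. At each end
of $J$, either $|s|\to\infty$ or $s'\to0$. It follows that for some
$p\in\{1,\dots,z\}$,
\begin{equation}\label{eq:shape}
S_0>\cdots>S_{p-1},\qquad S_p<\cdots<S_z .
\end{equation}

If $\ell'\geq1$, let $\Sigma$ be one of the $2\ell'$ nodal arcs of
$\tilde\psi$. The quotient $R=\psi/\tilde\psi$ satisfies
$(\tilde\psi^2R')'=-\delta\tilde\psi^2R$ on $\Sigma$. So
Lemma~\ref{lem:mixed}(a) and~\eqref{eq:shape} hold for $R$ too, with the same
proofs. In particular, the lobes of $R$ of height less than a given number are
consecutive. If $\ell'=0$, let $\Sigma$ be the whole circle; then all lobes of
$R$ have the same height. In both cases, for any $S>0$:
\begin{equation}\label{eq:unique}
\text{at most one component of $\{|R|<S\}$ in $\Sigma$ contains a lobe of
height $<S$.}
\end{equation}

Let $t_p$ be the zero of $s$ between the lobes $p-1$ and $p$. At most $2\ell$
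components of $\{u\neq0\}$ meet $\{t=t_p\}$. Let $D$ be another component, say
contained in $\{t<t_p\}$. It contains no point $(t,\theta)$ with
$\tilde\psi(\theta)=0$, since it would then contain $J\times\{\theta\}$. Hence
$D$ is a component of $\{R(\theta)+s(t)\neq0\}$ in some $J\times\Sigma$. We may
suppose that $R+s>0$ on $D$.

Moving $t$ so that $s$ increases, we see that $D$ meets a positive lobe of $s$.
Let $j\leq p-1$ be the last one that it meets. Then there is a component
$\Gamma$ of $\{R>-S_j\}$ such that $D$ contains the connected set
\[
\{(t,\theta):\ t\text{ in the lobe }j,\ \theta\in\Gamma,\ R(\theta)+s(t)>0\}.
\]
Moving $\theta$ so that $R$ increases, we see that $\Gamma$ contains a positive
lobe of $R$. Thus $j\leq p-2$, since otherwise $D$ would reach $t_p$. Moreover,
$R\leq S_{j+1}$ on $\Gamma$. Otherwise $D$ would cross the lobe $j+1$, and
reach either $t_p$ or the lobe $j+2$.

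As $S_{j+1}<S_j$, the set $\Gamma$ is the component described
in~\eqref{eq:unique} with $S=S_j$. So $D$ is determined by $\Sigma$ and by
$j\in\{0,\dots,p-2\}$; the sign of $R+s$ on $D$ is that of $s$ on the lobe $j$.
In the same way, a component in $\{t>t_p\}$ is determined by $\Sigma$ and by
one of the $z-p$ lobes after the lobe $p$. This gives the required count.
\end{proof}

By Lemma~\ref{lem:order}, if $\lambda=\lambda_{\ell,i}$ and $j<i$, then
$\lambda_{0,j},\dots,\lambda_{\ell+2,j}$ lie below $\lambda$. With
multiplicity, these are $2\ell+5$ eigenvalues. For $u$ of the
form~\eqref{eq:mixed}, applying this to $\ell$ and to $\ell'$ gives
\[
n(\lambda)\geq2\ell+(i-1)(2\ell+5)+(i'-1-i)(2\ell'+5)+(2\ell'-1)_+ .
\]
By Lemma~\ref{lem:disc}, $\mu(u)<n(\lambda)$ unless
$\lambda=\lambda_{\ell,1}=\lambda_{0,2}$. For a product,
\[
\mu(u)=i\max(2\ell,1),\qquad n(\lambda)\geq\max(2\ell,1)+(i-1)(2\ell+5),
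\]
so equality in Courant's theorem requires $i=1$. For $\ell\geq1$, the smallest
label of $\lambda_{\ell,1}$ is $2\ell$ if and only if
$\lambda_{\ell,1}\leq\lambda_{0,2}$. Hence the Courant sharp eigenvalues are
$\lambda_1$ and those $\lambda_{\ell,1}=\lambda_{2\ell}$ for which
\begin{equation}\label{eq:crit}
\lambda_{\ell,1}\leq\lambda_{0,2}.
\end{equation}

For $\ell=1,2$, \eqref{eq:crit} always holds by Lemma~\ref{lem:order}. Let
$\ell\geq3$. Since $j_{\ell,1}\geq j_{3,1}>j_{0,2}$, it fails for $h=\infty$.
For finite $h$, write $\lambda_{0,2}=k^2$ and
$F_\ell(k)=kJ_\ell'(k)/J_\ell(k)$. Then $h=-F_0(k)$, and $k$ increases from
$j_{0,1}$ to $j_{0,2}$ as $h$ runs through $\mathbb R$. As $k<j_{\ell,1}$,
condition~\eqref{eq:crit} is equivalent to $F_\ell(k)+h\leq0$, that is, to
$F_\ell(k)\leq F_0(k)$.

On $(j_{0,1},j_{0,2})$ the difference $F_\ell-F_0$ goes from $-\infty$ to
$+\infty$. By the Riccati equation $kF_\ell'=\ell^2-k^2-F_\ell^2$, its
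derivative is positive at each of its zeros. So it has a single zero $k_\ell$,
and~\eqref{eq:crit} is equivalent to $h\leq h_\ell$. The sequence $h_\ell$ is
strictly decreasing, because $\lambda_{\ell,1}<\lambda_{\ell+1,1}$. For $h=0$
one has $\sqrt{\lambda_{0,2}}=3.83\ldots<4.20\ldots=\sqrt{\lambda_{3,1}}$, so
$h_3<0$. Finally, $k_\ell$ is bounded, and~\eqref{eq:rec} gives
$h_\ell=-F_\ell(k_\ell)=-\ell+\mathcal O(1/\ell)$.\qed

\section{On radial potentials}\label{sec:V}

\subsection{Proof of Theorem~\ref{thm:V}}

Now~\eqref{eq:gap} is not available, and an eigenspace may contain many
degrees. We shall cut $I$ into two parts, and use Lemma~\ref{lem:trace} on one
of them and Courant's argument on the other.

Let $\lambda=\lambda_n$. Then $a$ is the number of positive $\beta_i$. Let $b$
be the number of $\beta_i$ greater than $\sigma_1=m$. By~\eqref{eq:label},
\begin{equation}\label{eq:nonrad}
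n(\lambda)-1-a=\sum_{i\leq b}(N_{L_i}-1)\geq db .
\end{equation}
If $b=0$ or $d\leq7000$, \eqref{eq:V} follows from Courant's theorem. So we
assume that $b\geq1$ and $m\geq7000$.

Let $y\neq0$ solve $y''+Wy=my$ with the boundary condition at the left end of
$I$ (decay, in the case of a ball). By Sturm's theorem it has at most $b$ zeros
in $I$. We \emph{mark} these zeros and the right end of $I$. Let $\eta$ be a
solution of $\eta''+W\eta=-m\eta$ that vanishes at no marked point. It has
finitely many zeros, since $W\to-\alpha^2<-m$ if $t\to-\infty$.

Around each marked point, take the closed interval that extends on each side to
the second zero of $\eta$, or to the end of $I$ if there is no such zero. Let
$I_1$ be the union of these intervals, and $I_0=I\setminus I_1$. We call the
boundary points of $I_1$ inside $I$ the \emph{cuts}. There are at most $2b+1$
of them. On both sides of each cut we impose the Robin condition
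$f'/f=y'/y$. This defines operators $B_0$ on $I_0$ and $B_1$ on $I_1$, and
forms $q_0$ and $q_1$. The boundary terms at the cuts cancel, so $q=q_0+q_1$ on
the form domain of $q$.

\begin{lemma}\label{lem:cut}
\textup{(a)} $B_0\leq m$, and $B_0$ has at most $a+2b+1$ positive eigenvalues.

\textup{(b)} $B_1$ has at most $8b$ eigenvalues greater than $-m$.

\textup{(c)} For $\tau\geq m$, the number of eigenvalues of $B_1$ greater than
$\tau+2m$ is at most the number of eigenvalues of $B$ greater than $\tau$.
\end{lemma}

\begin{proof}
(a) On each component of $I_0$, $y$ is an eigenfunction without zeros, hence
the top one. The functions on $I_0$ that vanish at the cuts extend by zero to
the form domain of $B$, and the min-max principle gives the second statement.

(b) On functions that vanish at the zeros of $\eta$ and at the finite ends of
$I$, we have $B_1\leq-m$. These are at most $4(b+1)\leq8b$ conditions.

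(c) Consider a cut $t_0$, say the left end of a component of $I_1$, and let
$t_1$ be the next zero of $\eta$. By construction, $[t_0,t_1]$ contains no
marked point. The intervals attached in this way to different cuts are
disjoint. We may assume that $y,\eta>0$ in $(t_0,t_1)$. Let $\varphi$ solve
$\varphi''+W\varphi=(\tau+2m)\varphi$, with the same Cauchy data as $y$ at
$t_0$. By Sturm comparison, $\varphi>0$ and $\varphi'/\varphi\geq y'/y$ on
$[t_0,t_1]$. For every $f$, integration by parts gives
\begin{equation}\label{eq:buffer}
\int_{t_0}^{t_1}\bigl(f'^2+(\tau+2m-W)f^2\bigr)\,dt+\frac{y'}{y}(t_0)f(t_0)^2
\geq\frac{\varphi'}{\varphi}(t_1)f(t_1)^2 .
\end{equation}

Since $(y^2(\eta/y)')'=-2my\eta$, the quotient $\eta/y$ increases from $0$ up
to its maximum, at some $t_*\in(t_0,t_1)$. Let $\chi=\eta/y$ on $[t_0,t_*]$,
continue $\chi$ by a constant to $[t_0,t_1]$, and put $\zeta=\chi\varphi$. Then
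$\zeta$ is $C^1$ and $\zeta(t_0)=0$. On $[t_0,t_*]$,
\[
\zeta''+W\zeta=\tau\zeta
+2\chi'\varphi\Bigl(\frac{\varphi'}{\varphi}-\frac{y'}{y}\Bigr)\geq\tau\zeta ,
\]
and the same inequality is clear on $[t_*,t_1]$. Hence
\[
\int_{t_0}^{t_1}\bigl(\zeta'^2+(\tau-W)\zeta^2\bigr)\,dt
\leq\frac{\varphi'}{\varphi}(t_1)\zeta(t_1)^2 .
\]
Given $f$ on $I_1$, replace it on $[t_0,t_1]$ by $f(t_1)\zeta/\zeta(t_1)$. Do
the same at every cut, and extend the result by zero to a function $\hat f$ on
$I$. The map $f\mapsto\hat f$ is linear, and by~\eqref{eq:buffer},
$\langle\hat f,(\tau-B)\hat f\rangle\leq\langle f,(\tau+2m-B_1)f\rangle$. The
min-max principle now gives~(c).
\end{proof}

Put $G(\beta)=(1+\beta/c_m)_+^{m/2}$, so that $G(\sigma_\ell)=X_\ell/X_0$, and
let
\[
\Psi(\beta)=\frac{(G(\beta)-G(-m))_+}{1-G(-m)} .
\]
Lemma~\ref{lem:caps}(a) gives
$K_\ell\leq G(\sigma_\ell)\leq\Psi(\sigma_\ell)$. So Lemma~\ref{lem:trace}
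applies to $B_1$ with $A=0$. Among the nodal pieces $f_j$ of $u$, at most
$\tr\Psi(B_1)$ are non-zero on $I_1\times\Sp$ and satisfy $q_1(f_j)\leq0$. We
discard them.

We claim that at most $a+2b+1$ pieces remain. Otherwise, by
Lemma~\ref{lem:cut}(a), they have a linear combination $w\neq0$ whose spherical
mean $\bar w$ is orthogonal on $I_0$ to the positive spectral subspace of
$B_0$. Then $q_0(\bar w)\geq0$. Also $q_0(w-\bar w)\geq0$, because
$B_0\leq\sigma_1$. Moreover $q_1(w)\geq0$, as $q_1$ is diagonal on the pieces.
These three terms add up to $q(w)=0$, so they all vanish. It follows that $w=0$
on $I_1\times\Sp$, and that $w$ lies in the kernel of $-\Delta_{\Sp}-B_0$ on
$I_0\times\Sp$. Every component of $I_0$ ends at a cut. There the coefficients
of $w$ in spherical harmonics vanish and satisfy a Robin condition. By Cauchy
uniqueness $w=0$, a contradiction. We have proved that
\[
\mu(u)\leq a+2b+1+\tr\Psi(B_1).
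\]

It remains to estimate the trace. From $G(\beta)\leq e^{2\beta/(m-2)}$ and
$m\geq7000$ we get
\[
G(-m)\leq e^{-2},\qquad G(m)\leq7.4,\qquad G(2m)\leq G(\sigma_2)\leq55 .
\]
Thus $\Psi(\beta+2m)\leq64\,G(\beta)$ for $\beta\geq0$. By
Lemma~\ref{lem:cut}(b) and~(c),
\[
\tr\Psi(B_1)\leq64\sum_{i\leq b}G(\beta_i)+7b\cdot64\cdot7.4 .
\]
For $L\geq2$, \eqref{eq:mono} and $N_2=d+1$ give
$G(\sigma_L)\leq55N_L/(d+1)\leq55(N_L-1)/d$. With~\eqref{eq:nonrad} we obtain
\[
\mu(u)\leq1+a+\frac{3520+3316+2}{d}\,\bigl(n(\lambda)-1-a\bigr),
\]
which implies~\eqref{eq:V}.

If $d>7000$, it follows that a Courant sharp eigenvalue has $b=0$, that is,
$\lambda\leq\lambda_*$. Such an eigenvalue has the smallest label $a+1$. If it
has a radial eigenfunction, this function has $a+1$ nodal domains. If not, all
its eigenfunctions are products of degree one with two nodal domains, and it is
Courant sharp only if it is $\lambda_2$.\qed

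\subsection{An example in the plane}

\begin{prop}\label{prop:example}
There are an annulus in $\mathbb R^2$ and a smooth radial potential for which
the Neumann eigenvalue $\lambda_8$ is Courant sharp, although its product
eigenfunctions have only four nodal domains.
\end{prop}

\begin{proof}
For a positive weight $w$ on an interval $[0,T]$, let $0=\xi_1<\xi_2<\cdots$ be
the Neumann eigenvalues of $-w^{-1}(wg')'$. Suppose first that $w$ equals $1$,
$1/20$ and $1$ on three consecutive intervals of length $\pi/2$. Then
$\xi_4=4$, with eigenfunction $g=\cos2t$. A direct computation gives
$\cos(\frac\pi2\sqrt{\xi_3})=-20/21$, and so $\xi_3>3$.

We now smooth $w$. On each outer interval, we let it fall to $1/20$ very near
both ends, symmetrically about the midpoint. We then rescale this interval
slightly, so that its second Neumann eigenvalue is again $4$. The corresponding
eigenfunction is monotone, and odd about the midpoint. Gluing, we get an
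eigenfunction $g$ for $\xi_4=4$ with the successive extreme values
$1,-1,1,-1$. By continuity we still have $\xi_3>3$.

On $\{1<|x|<e^T\}$, take $V=e^{-2t}((\sqrt w)''/\sqrt w-4)$. The substitution
$u=\sqrt w\,f$ turns the quadratic form of $-\Delta+V$ into
$\int w(f_t^2+f_\theta^2-4f^2)\,dt\,d\theta$. Its negative directions are the
pairs $(j,\ell)$, $\ell\in\mathbb Z$, with $\xi_j+\ell^2<4$. There are at most
seven of them. The function $\sqrt w\,(g(t)+\cos2\theta)$ is an eigenfunction
with eigenvalue $0$. It has two positive nodal domains over each of the two
components of $\{g>-1\}$, and two negative ones over each of the two components
of $\{g<1\}$. By Courant's theorem there are exactly seven negative directions,
so $\xi_2<3$ and $\lambda_8=0$ is Courant sharp. Its product eigenfunctions are
the multiples of $\sqrt w\,g$ and of $\sqrt w\cos2(\theta-\theta_0)$, and they
have four nodal domains.
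\end{proof}

\begin{thebibliography}{99}

\bibitem{BeHe} P.~B\'erard and B.~Helffer, \emph{A.~Stern's analysis of the
nodal sets of some families of spherical harmonics revisited}, Monatsh. Math.
\textbf{180} (2016).

\bibitem{BeMe} P.~B\'erard and D.~Meyer, \emph{In\'egalit\'es
isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15}
(1982).

\bibitem{FH} S.~Friedland and W.~K. Hayman, \emph{Eigenvalue inequalities for
the Dirichlet problem on spheres and the growth of subharmonic functions},
Comment. Math. Helv. \textbf{51} (1976).

\bibitem{GH} K.~Gittins and B.~Helffer, \emph{Courant-sharp Robin eigenvalues
for the square and other planar domains}, Port. Math. \textbf{76} (2019); see
also arXiv:1903.10562 and arXiv:2003.11304.

\bibitem{GL} K.~Gittins and C.~L\'ena, \emph{Upper bounds for Courant-sharp
Neumann and Robin eigenvalues}, arXiv:1810.09950.

\bibitem{HS} A.~Hassannezhad and D.~Sher, \emph{On Pleijel's nodal domain
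theorem for the Robin problem}, arXiv:2303.08094.

\bibitem{HHOT} B.~Helffer, T.~Hoffmann-Ostenhof and S.~Terracini, \emph{Nodal
domains and spectral minimal partitions}, Ann. Inst. H.~Poincar\'e Anal. Non
Lin\'eaire \textbf{26} (2009).

\bibitem{HPS} B.~Helffer and M.~Persson Sundqvist, \emph{On nodal domains in
Euclidean balls}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4777--4791.

\bibitem{Le} C.~L\'ena, \emph{Pleijel's nodal domain theorem for Neumann and
Robin eigenfunctions}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem{Ley} J.~Leydold, \emph{On the number of nodal domains of spherical
harmonics}, Topology \textbf{35} (1996).

\bibitem{Pl} \AA.~Pleijel, \emph{Remarks on Courant's nodal line theorem},
Comm. Pure Appl. Math. \textbf{9} (1956).

\bibitem{Sh} A.~B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter,
1989.

\bibitem{Sie} C.~L. Siegel, \emph{\"Uber einige Anwendungen diophantischer
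Approximationen}, Abh. Preuss. Akad. Wiss. (1929).

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math.
Soc., 1975.

\bibitem{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions},
2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
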